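\documentclass{article}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\Part}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}
\title{A short construction of self-similar populations,\\ their Lamperti transformation, and their coalescent duals}
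\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siri-J\'egousse and Wences extended the Lamperti transformation to cones in normed spaces. With it they built self-similar measure-valued populations whose time-changed type frequencies form a general $\Lambda$-Fleming--Viot process. We give a short, self-contained proof of these results. After a Fourier transform in the logarithm of the population size, the generator acts on moments of the type distribution as a finite matrix. The exponential of this matrix gives existence, uniqueness and the Feller property, for the population and for its dual at once, and it also gives their duality. No superprocess, particle representation or tightness argument in path space is needed.
\end{abstract}

\section{Introduction and main results}

Let $\M$ be the space of finite measures on a compact metrizable type space $\T$, with the weak topology, and put $\nm{\mu}=\mu(\T)$. Take a $\beta$-stable branching process $(\mu_t)$ in $\M$, with $\beta\in(1,2]$, and run it with the clock $\int_0^t\nm{\mu_s}^{1-\beta}ds$. Its type frequencies then form a Fleming--Viot process, by Perkins \cite{Per} for $\beta=2$ and by Birkner et al.\ \cite{les7} in general. Only the Beta family of $\Lambda$-Fleming--Viot processes arises from branching processes in this way. Siri-J\'egousse and Wences \cite{SW} reached general $\Lambda$ by replacing the branching property with self-similarity. The purpose of this paper is to simplify their proof.

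\begin{definition}
A Markov process $X$ on a cone is \emph{self-similar of index $\alpha\in\R$} ($\alpha$-SS) if, for all $a>0$, $t\ge0$ and $x$, the law of $X_t$ under $\P_x$ is that of $aX_{a^{-\alpha}t}$ under $\P_{x/a}$. A $0$-SS process is called \emph{scalar multiplicative homogeneous} (SMH).
\end{definition}

\begin{definition}
A Markov process $(\rho,\xi)$ on $S\times\R$, possibly killed, is a \emph{Markov additive process} (MAP) if, given the past up to a time $t$ at which it is alive, $(\rho_{t+s},\xi_{t+s}-\xi_t)$ has the law of $(\rho_s,\xi_s)$ under $\P_{\rho_t,0}$. Equivalently, its transition kernels commute with translations of the second coordinate. (Take $t=0$ for one implication and use the Markov property for the other.)
\end{definition}

As in \cite{SW}, a process is \emph{standard} if its filtration is right-continuous, it is strong Markov with Borel transition kernels, and it is c\`adl\`ag and quasi-left-continuous until it is absorbed in a cemetery $\partial$.

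Fix $\kappa\in\R$, $\sigma\ge0$ and a finite measure $\Lambda$ on $(0,1)$. Set
\[
\oL=\Lambda+\sigma^2\delta_0,\qquad b=\kappa-\tfrac{\sigma^2}2,\qquad \ell(\zeta)=-\log(1-\zeta),\qquad \ell_0(\zeta)=\ell(\zeta)1_{\{\zeta<1/2\}}.
\]
Write $F'(\nu;a)$ and $F''(\nu;a,a)$ for the first two right derivatives of $F$ at $\nu$ in the direction $\delta_a$. Let $\D$ consist of the bounded continuous $F$ on $\M$ for which these derivatives are continuous on $(\M\setminus\{0\})\times\T$ and
\[
\sup_{\nu\neq0,\,a\in\T}\big(\nm\nu\,|F'(\nu;a)|+\nm\nu^2|F''(\nu;a,a)|\big)<\infty .
\]
For $F\in\D$ and $\nu\ne0$ define
\begin{align}
\bG F(\nu)={}&\kappa\int\nu(da)F'(\nu;a)+\frac{\sigma^2}2\nm\nu\int\nu(da)F''(\nu;a,a)\nonumber\\
&+\int\frac{\nu(da)}{\nm\nu}\int\frac{\Lambda(d\zeta)}{\zeta^2}\Big\{F\Big(\nu+\nm\nu\frac{\zeta}{1-\zeta}\delta_a\Big)-F(\nu)-\nm\nu\ell_0(\zeta)F'(\nu;a)\Big\},\label{G}
\end{align}
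and $\bF_\alpha F(\nu)=\nm\nu^{-\alpha}\bG F(\nu)$. Both are set to zero at $0$ and at $\partial$. Finally, let
\begin{equation}\label{levy}
\mathcal Lg(x)=bg'(x)+\frac{\sigma^2}2g''(x)+\int\frac{\Lambda(d\zeta)}{\zeta^2}\big\{g(x+\ell(\zeta))-g(x)-\ell_0(\zeta)g'(x)\big\}.
\end{equation}
This is the generator of a L\'evy process whose L\'evy measure is the image of $\zeta^{-2}\Lambda(d\zeta)$ under $\ell$.

\begin{theorem}[Self-similar populations]\label{main}
For every $\alpha\in\R$ there is a standard $\alpha$-SS process $(\mu_t)$ on $\M$, absorbed at $0$ and non-explosive if $\alpha\ge0$, with the following properties.
\begin{enumerate}
\item It has generator $\bF_\alpha$: the process $F(\mu_t)-\int_0^t\bF_\alpha F(\mu_s)ds$ is a martingale whenever $F\in\D$ and $\bF_\alpha F$ is bounded. (If $\alpha<0$, we also require $F$ to have a limit $F(\partial)$ at infinity.)
\item Let $\mu_0\ne0$ and let $c_\alpha$ be the inverse of $s\mapsto\int_0^s\nm{\mu_u}^{-\alpha}du$. Then $\big(\mu_{c_\alpha(t)}/\nm{\mu_{c_\alpha(t)}},\log\nm{\mu_{c_\alpha(t)}}\big)$ is a MAP. Its coordinates are a $\oL$-Fleming--Viot process and a L\'evy process with generator $\mathcal L$.
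\end{enumerate}
\end{theorem}

The time change belongs to a general correspondence, due to Lamperti \cite{Lam} on the half-line, to \cite{Kiu,CPR,ACGZ} in finite dimensions, and to \cite{SW} in the following form. Let $E$ be a cone in a normed space. Give it a locally compact, second countable metric topology for which the norm and the dilations $(a,x)\mapsto ax$ are continuous. Let $S=\{x\in E:\nm x=1\}$. Processes on $E$ are absorbed in $\{0,\partial\}$, and the absorption time $\tau$ is their lifetime.

\begin{theorem}[Lamperti transformation]\label{lamperti}
Let $\alpha\in\R$.
\begin{enumerate}
\item Let $X$ be a standard $\alpha$-SS process on $E$, and let $c_\alpha$ be the inverse of $s\mapsto\int_0^s\nm{X_u}^{-\alpha}du$. Then $\big(X_{c_\alpha(t)}/\nm{X_{c_\alpha(t)}},\log\nm{X_{c_\alpha(t)}}\big)$ is a standard MAP with lifetime $\int_0^\tau\nm{X_u}^{-\alpha}du$.
\item Let $(\rho,\xi)$ be a standard MAP on $S\times\R$ with lifetime $\tau$, and let $\gamma_\alpha$ be the inverse of $s\mapsto\int_0^se^{\alpha\xi_u}du$. Then $e^{\xi_{\gamma_\alpha(t)}}\rho_{\gamma_\alpha(t)}$ is a standard $\alpha$-SS process with lifetime $\int_0^\tau e^{\alpha\xi_u}du$.
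\end{enumerate}
Up to the lifetimes, the two transformations are inverse to each other.
\end{theorem}

Our proof of Theorem \ref{lamperti} is the classical combination of a random time change \cite{Vol} with scaling, arranged so that one argument covers both directions. The real simplification is in Theorem \ref{main}, that is, in the construction of the process with generator $\bG$. In \cite{SW} this starts from a time-changed Dawson--Watanabe process, to which jumps are added. It continues with exponential moment bounds, the Aldous--Rebolledo criterion and a duality computed from second derivatives. It also needs a separate construction of the dual process. Another route to populations of varying size is the lookdown construction \cite{DK}, used for a related model in \cite{KW}, which requires an infinite exchangeable particle system.

We use instead the single identity
\[
\bG\big(\nm\nu^{i\theta}f(\nu/\nm\nu)\big)=\nm\nu^{i\theta}\,(Q_\theta f)(\nu/\nm\nu),
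\]
where $f$ is a polynomial and $Q_\theta$ preserves a finite-dimensional space containing $f$. The transition function is therefore $e^{tQ_\theta}$. That this formula comes from probability measures follows from L\'evy's continuity theorem, applied at a fixed time to processes with finitely many jumps. The diffusion term is treated as a jump of size $\zeta=0$.

The ingredients have precedents. Finite-dimensional invariant spaces of polynomials are used in \cite{Eth} and underlie the theory of polynomial processes \cite{CKT,CLS}. Matrix exponents are the usual tool for MAPs with finitely many states \cite[Chapter XI]{Asm}. The sampling identity of Lemma \ref{sampling} is the source of the dualities in \cite{DH,BLG}. Approximation by finite jump rates appears in \cite{BLG,SW}. Transition functions are built from moment formulas in \cite{Eva,DGP}, where a dual process is given beforehand. What we add is the combination of these ideas into one statement, Proposition \ref{engine}, which produces the population and its dual together. No result of \cite{SW} is used.

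\medskip\noindent\textbf{Structure of the paper.}
Section \ref{s:lamperti} proves Theorem \ref{lamperti}. Section \ref{s:prelim} introduces coalescents and Fleming--Viot processes. Section \ref{s:results} states the construction and duality theorems and deduces Theorem \ref{main}. These theorems are proved in Sections \ref{s:construction} and \ref{s:duality}, after two lemmas in Section \ref{s:lemmas}.

\medskip\noindent\textbf{Notation and cited results.}
We write $\M_1$ for the probability measures on $\T$, $[p]=\{1,\dots,p\}$, $e_\theta(x)=e^{i\theta x}$ and $(f\otimes g)(k,x)=f(k)g(x)$. Test functions may be complex. The continuous function $\psi$ is defined by $\mathcal Le_\theta=\psi(\theta)e_\theta$. Apart from basic measure and martingale theory, we use two facts.
\begin{itemize}
\item[(F1)] Let $(P_t)$ be a conservative Markov semigroup on a locally compact second countable space. If it preserves $C_0$ and $P_tF\to F$ pointwise as $t\downarrow0$ for $F\in C_0$, then it is Feller, and it is the semigroup of a standard process with infinite lifetime \cite[Proposition III.2.4]{RY}, \cite[Theorem I.9.4]{BG}.
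\item[(F2)] If $\xi$ is a L\'evy process and $\int_0^\infty e^{\xi_s}ds<\infty$ with positive probability, then $\xi_s\to-\infty$ almost surely \cite[Theorem 1]{BY}.
\end{itemize}

\section{The Lamperti transformation on a cone}\label{s:lamperti}

Put $E^\circ=E\setminus\{0\}$. Let $W$ be the set of paths $w$ that are c\`adl\`ag in $E^\circ$ on some interval $[0,\tau)$ and equal to $\partial$ on $[\tau,\infty]$. For $\beta\in\R$ define
\[
I(s)=I^\beta_w(s)=\int_0^{s\wedge\tau}\nm{w(u)}^\beta du,\qquad c(t)=\inf\{s:I(s)>t\},\qquad \Gamma_\beta w=w\circ c .
\]
On compact subintervals of $[0,\tau)$, $\nm w$ is bounded away from $0$ and $\infty$. So $I$ is a homeomorphism from $[0,\tau)$ onto $[0,I(\tau))$ with inverse $c$, and $c=\infty$ from $I(\tau)$ on. Thus $\Gamma_\beta w$ belongs to $W$ and has lifetime $I(\tau)$. Write $D^\alpha_aw(t)=aw(a^{-\alpha}t)$.

\begin{lemma}\label{paths}
We have $\Gamma_0=\mathrm{id}$ and
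\[
\Gamma_{\beta'}\Gamma_\beta=\Gamma_{\beta+\beta'},\qquad
(\Gamma_\beta w)(t+\cdot)=\Gamma_\beta\big(w(c(t)+\cdot)\big),\qquad
\Gamma_\beta D^\alpha_a=D_a^{\alpha+\beta}\Gamma_\beta .
\]
Moreover, $\Gamma_\beta w$ is the only $y\in W$ such that $y(t)=w(I_y^{-\beta}(t))$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The substitution $u=I(r)$ gives $\int_0^{I(s)}\nm{w(c(u))}^{\beta'}du=I_w^{\beta+\beta'}(s)$, which is the first identity. The second is the additivity of $I$. The third holds because the clock of $D^\alpha_aw$ is $s\mapsto a^{\alpha+\beta}I(a^{-\alpha}s)$, whose inverse is $t\mapsto a^\alpha c(a^{-\alpha-\beta}t)$.

The last equation holds if $w=\Gamma_{-\beta}y$, that is, if $y=\Gamma_\beta w$. Conversely, it implies $w=\Gamma_{-\beta}y$ on $[0,s)$, where $s=I_y^{-\beta}(\infty)$. If $w$ were alive at time $s$, then $y$ would stay forever in a compact subset of $E^\circ$, which forces $s=\infty$, a contradiction. So $w=\Gamma_{-\beta}y$ everywhere.
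\end{proof}

\begin{proposition}\label{shift}
If $X$ is a standard $\alpha$-SS process with paths in $W$, then $Y=\Gamma_\beta X$ is a standard $(\alpha+\beta)$-SS process.
\end{proposition}

\begin{proof}
Each $c(t)$ is a stopping time of the filtration $(\F_s)$ of $X$, because $\{c(t)<s\}=\{I(s-)>t\}$. Since $c$ is right-continuous, so is the filtration $\mathcal G_t=\F_{c(t)}$, to which $Y$ is adapted. If $T$ is a $\mathcal G$-stopping time and $A\in\mathcal G_T$, then
\[
A\cap\{c(T)<s\}=\bigcup_{q\in\mathbb Q_+}\big(A\cap\{T<q\}\big)\cap\{c(q)<s\}\in\F_s .
\]
Hence $c(T)$ is an $\F$-stopping time and $\mathcal G_T\subset\F_{c(T)}$. By the second identity of Lemma \ref{paths}, the strong Markov property of $X$ at $c(T)$ gives that of $Y$ at $T$. The kernels of $Y$ are Borel, since $w\mapsto c(t)$ and $(s,w)\mapsto w(s)$ are measurable. If stopping times $T_n$ increase to $T$, then $c(T_n)\uparrow c(T)<\tau$ on $\{T<I(\tau)\}$. So quasi-left-continuity passes from $X$ to $Y$.

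Finally, $X$ under $\P_x$ and $D^\alpha_aX$ under $\P_{x/a}$ are Markov processes with the same starting point and the same kernels, so they have the same law. Apply $\Gamma_\beta$ and the third identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lamperti}]
We first check that a standard process $X$ on $E$, sent to $\partial$ at time $\tau$, has its paths in $W$. Take compact sets $K_n$ whose interiors increase to $E^\circ$, and let $T_n\uparrow T$ be their exit times. On $\{T<\tau\}$, quasi-left-continuity gives $X_{T_n}\to X_T\in E^\circ$. This is impossible, as $X_{T_n}$ is not in the interior of $K_n$. So $T\ge\tau$ almost surely, as required. The same argument applies on $S\times\R$.

The map $x\mapsto(x/\nm x,\log\nm x)$ is a homeomorphism from $E^\circ$ onto $S\times\R$ that turns dilations into translations. It therefore identifies standard $0$-SS processes with standard MAPs. Now (i) is Proposition \ref{shift} for $\Gamma_{-\alpha}$, and (ii) is the same proposition for $\Gamma_\alpha$ applied to a $0$-SS process. These two maps are mutually inverse by Lemma \ref{paths}.
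\end{proof}

\section{Preliminary objects}\label{s:prelim}

Coalescents and Fleming--Viot processes are both driven by events of size $\zeta\in(0,1)$. We will use only the following common feature.

\begin{itemize}
\item[(R)] $K$ is a compact metrizable space, and $R_\zeta$ are Markov kernels on $K$, measurable in $\zeta$. There is a dense subspace $\V\subset C(K)$ in which every function lies in a finite-dimensional subspace $V\subset\V$, with $1\in V$, on which
\[
R_\zeta=\mathrm{id}+\zeta^2B_\zeta
\]
for linear maps $B_\zeta:V\to V$ that are polynomial in $\zeta$.
\end{itemize}
In particular $B_0$ is defined, and $B_\zeta1=0$.

\subsection{$\Lambda$-coalescents}

Let $\Part_p$ be the set of partitions of $[p]$, and let $\Part_\infty$ be the compact space of partitions of $\mathbb N$. Blocks are numbered in the order of their least elements, $\pi(i)$ is the number of the block containing $i$, and $\pi^J$ is obtained by merging the blocks numbered by $J$. The kernel $\widetilde R_\zeta$ on $\Part_\infty$ marks each block independently with probability $\zeta$ and merges the marked blocks.

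Let $\widetilde\V$ be the dense space of functions that depend only on the restriction of $\pi$ to some $[p]$. We view them as functions $u$ on $\Part_p$. An event with fewer than two marks changes nothing. So $\widetilde R_\zeta u=u+\zeta^2\widetilde B_\zeta u$, where, for $\pi\in\Part_p$ with $m$ blocks,
\begin{equation}\label{Btilde}
\widetilde B_\zeta u(\pi)=\sum_{J\subset[m],\ |J|\ge2}\zeta^{|J|-2}(1-\zeta)^{m-|J|}\{u(\pi^J)-u(\pi)\}.
\end{equation}
Thus (R) holds. The \emph{$\oL$-coalescent} \cite{Pit,Sag} is the process whose restriction to each $[p]$ is a Markov chain with generator $\int\widetilde B_\zeta\,\oL(d\zeta)$.

\subsection{$\Lambda$-Fleming--Viot processes}

On $K=\M_1$ let
\[
R_\zeta f(\rho)=\int\rho(da)\,f\big((1-\zeta)\rho+\zeta\delta_a\big).
\]
Let $\V$ be the algebra of polynomials $\rho\mapsto\int\phi\,d\rho^{\otimes p}$, with $p\ge1$ and $\phi\in C(\T^p)$. It is dense by the Stone--Weierstrass theorem. For $\pi$ in $\Part_p$ or $\Part_\infty$ put
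\[
H_\phi(\rho,\pi)=\int\phi(a_{\pi(1)},\dots,a_{\pi(p)})\,\rho(da_1)\cdots\rho(da_p).
\]
This is the mean of $\phi$ when the blocks of $\pi$ receive independent types with law $\rho$.

\begin{lemma}\label{sampling}
We have $R_\zeta[H_\phi(\cdot,\pi)](\rho)=\widetilde R_\zeta[H_\phi(\rho,\cdot)](\pi)$.
\end{lemma}

\begin{proof}
To sample from $(1-\zeta)\rho+\zeta\delta_a$, mark each block with probability $\zeta$. Give the marked blocks the type $a$, and the others independent types with law $\rho$. When $a$ itself has law $\rho$, this amounts to merging the marked blocks and then sampling from $\rho$.
\end{proof}

By \eqref{Btilde}, condition (R) therefore holds with $V$ spanned by $1$ and the $H_\phi(\cdot,\pi)$, $\pi\in\Part_p$, and
\begin{equation}\label{BB}
B_\zeta[H_\phi(\cdot,\pi)](\rho)=\widetilde B_\zeta[H_\phi(\rho,\cdot)](\pi),\qquad 0\le\zeta<1 .
\end{equation}
The \emph{$\oL$-Fleming--Viot process} \cite{BLG} is the solution of the martingale problem for $\int B_\zeta\,\oL(d\zeta)$ on $\V$.

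\section{Main results on self-similar populations}\label{s:results}

\subsection{Construction and duality}

Let $\D'$ be the set of functions $h(\nm\nu)f(\nu/\nm\nu)$, where $h\in C_c^\infty(0,\infty)$ and $f$ is a polynomial. Such a function is the product of a polynomial in $\nu$ and a smooth function of $\nm\nu$ with compact support in $(0,\infty)$. Hence $\D'\subset\D$.

\begin{theorem}\label{smh}
There is a Feller SMH process $(\nu_t)$ on $\M$ that solves the martingale problem for $(\bG,\D)$. It is the unique solution already for $(\bG,\D')$. The state $0$ is a trap. If $\nu_0\neq0$, then $(\rho_t,\xi_t)=(\nu_t/\nm{\nu_t},\log\nm{\nu_t})$ is a standard MAP with infinite lifetime, $\rho$ is a $\oL$-Fleming--Viot process, and $\xi$ is a L\'evy process with generator $\mathcal L$.
\end{theorem}

The dual lives on $\Part_\infty\times[0,\infty)$. For $u\in\widetilde\V$ and $h\in C_c^\infty(0,\infty)$ set
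\begin{align*}
\widetilde\bG(u\otimes h)(\pi,z)={}&u(\pi)\Big\{\kappa zh'(z)+\frac{\sigma^2}2z^2h''(z)\Big\}+\sigma^2h(z)\widetilde B_0u(\pi)\\
&+\int\frac{\Lambda(d\zeta)}{\zeta^2}\Big\{h\Big(\frac z{1-\zeta}\Big)\widetilde R_\zeta u(\pi)-h(z)u(\pi)-\ell_0(\zeta)zh'(z)u(\pi)\Big\}.
\end{align*}
Let $\widetilde\D$ be the set of these $u\otimes h$ for which $u=H_\phi(\rho,\cdot)$ with some $\phi$ and $\rho$. As in \cite{SW}, $\T$ is assumed infinite in the next two theorems.

\begin{theorem}\label{dual}
There is a Feller process $(\Pi_t,Z_t)$ on $\Part_\infty\times[0,\infty)$ that solves the martingale problem for $(\widetilde\bG,\widetilde\D)$, and $\Pi$ is a $\oL$-coalescent. If $Z_0>0$, the solution is unique and $\log Z$ is a L\'evy process with generator $\mathcal L$.
\end{theorem}

\begin{theorem}[Duality]\label{duality}
For $\nu\ne0$, $z>0$, $\pi\in\Part_\infty$, $\phi\in C(\T^p)$ and bounded Borel $h$,
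\begin{equation}\label{eqdual}
\E_\nu\big[h(z\nm{\nu_t})\,H_\phi(\nu_t/\nm{\nu_t},\pi)\big]=\widetilde\E_{\pi,z}\big[h(Z_t\nm\nu)\,H_\phi(\nu/\nm\nu,\Pi_t)\big].
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
These are the results of \cite[Section 4]{SW}, with two necessary corrections.
\begin{enumerate}
\item The drift of $\xi$ is printed there as $\kappa-\sigma$, and should be $\kappa-\sigma^2/2$. Indeed, for $\kappa=0$ and $\Lambda=0$, formula \eqref{G} gives $\nm{\nu_t}$ the generator $\frac{\sigma^2}2z^2h''(z)$, which is that of a geometric Brownian motion with logarithmic drift $-\sigma^2/2$.
\item Uniqueness for the dual needs $Z_0>0$. All test functions vanish at $z=0$, so they say nothing about $\Pi$ there.
\end{enumerate}
We also make explicit two conventions on which the proofs in \cite{SW} rely: dilations of $E$ are continuous, and the derivatives of a $C^2$ function on $\M$ are jointly continuous. The domain of $\bG$ in \cite{SW} is then contained in $\D$.
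\end{remark}

\subsection{The time change}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be the process of Theorem \ref{smh}, with $\nu_0\neq0$, and put $\mu=\Gamma_\alpha\nu=\nu\circ\gamma_\alpha$. By Proposition \ref{shift}, $\mu$ is standard and $\alpha$-SS, with lifetime $\tau=\int_0^\infty e^{\alpha\xi_s}ds$. By (F2), $\alpha\xi_s\to-\infty$ almost surely on $\{\tau<\infty\}$. On this event, as $t\uparrow\tau$, $\mu_t$ tends to $0$ if $\alpha>0$ and to infinity if $\alpha<0$. For $\alpha>0$ we rename the cemetery $0$. The path is then continuous at $\tau$, so $\mu$ is a non-explosive standard process on $\M$. For $\alpha\le0$ we add $0$ as a trap. Since $\Gamma_{-\alpha}\mu=\nu$, part (ii) follows from Theorem \ref{smh}.

For (i), consider the martingale $M_s=F(\nu_s)-\int_0^s\bG F(\nu_u)du$. We have $|\bG F(\nu_u)|\le\nm{\bF_\alpha F}_\infty\nm{\nu_u}^\alpha$. So $M$ is bounded by $\nm F_\infty+t\nm{\bF_\alpha F}_\infty$ up to time $\gamma_\alpha(t)$. Optional sampling therefore applies, even where $\gamma_\alpha(t)=\infty$, and $M_{\gamma_\alpha(t)}$ is a martingale. A change of variables gives
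\[
M_{\gamma_\alpha(t)}=F(\mu_t)-\int_0^t\bF_\alpha F(\mu_s)ds .
\]
On $\{\gamma_\alpha(t)=\infty\}$ this uses $F(\nu_s)\to F(\mu_t)$ as $s\to\infty$, which holds by the first paragraph.
\end{proof}

By Lemma \ref{paths}, $\mu$ and $\nu$ are also the unique solutions of the time-change equations $\mu_t=\nu(I_\mu^{-\alpha}(t))$ and $\nu_t=\mu(I_\nu^\alpha(t))$, respectively.

\section{Two technical lemmas}\label{s:lemmas}

In this section and the next, $(K,R_\zeta,\V)$ satisfies (R).

\subsection{Fourier transforms}

\begin{lemma}\label{fourier}
A finite measure $\eta$ on $K\times\R$ is determined by the numbers $\eta(f\otimes e_\theta)$, for $f\in\V$ and $\theta\in\R$. If these numbers converge along a sequence of probability measures, and the limit for $f=1$ is continuous in $\theta$, then the sequence converges weakly.
\end{lemma}

\begin{proof}
For fixed $f$, uniqueness of Fourier transforms determines $\eta(f\otimes g)$ for all bounded Borel $g$. As $\V$ is dense, this determines $\eta$. For the second claim, L\'evy's continuity theorem makes the marginals on $\R$ tight. Since $K$ is compact, the sequence is tight, and by the first claim it has only one limit point.
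\end{proof}

\subsection{The generator in polar coordinates}

Let $U(k,x)$ and $\partial_xU$ be bounded and continuous on $K\times\R$. For $\zeta\in(0,1)$ put
\[
\Delta_\zeta U(k,x)=\frac1{\zeta^2}\Big\{\int R_\zeta(k,dk')\,U(k',x+\ell(\zeta))-U(k,x)-\ell_0(\zeta)\partial_xU(k,x)\Big\}.
\]
Call $U$ \emph{admissible} if the functions $\Delta_\zeta U$ are continuous, bounded uniformly in $\zeta$, and converge locally uniformly as $\zeta\downarrow0$ to a limit $\Delta_0U$. In that case
\[
\bL U=b\,\partial_xU+\int_{[0,1)}\Delta_\zeta U\;\oL(d\zeta)
\]
is bounded and continuous.

\begin{lemma}\label{taylor}
\begin{enumerate}
\item If $f\in\V$ and $g,g',g''$ are bounded and continuous, then $f\otimes g$ is admissible and
\begin{equation}\label{product}
\bL(f\otimes g)(k,x)=f(k)\mathcal Lg(x)+\int_{[0,1)}g(x+\ell(\zeta))\,B_\zeta f(k)\,\oL(d\zeta).
\end{equation}
\item Let $K=\M_1$ and $F\in\D$. Then $U(\rho,x)=F(e^x\rho)$ is admissible and $\bL U(\rho,x)=\bG F(e^x\rho)$.
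\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (R),
\[
\Delta_\zeta(f\otimes g)(k,x)=f(k)\,\frac{g(x+\ell(\zeta))-g(x)-\ell_0(\zeta)g'(x)}{\zeta^2}+g(x+\ell(\zeta))B_\zeta f(k).
\]
By Taylor's formula, the fraction is bounded and tends locally uniformly to $g''(x)/2$.

(ii) Write $\nu=e^x\rho$. For $s>0$ we have $F(s\nu)-F(\nu)=\int_1^sdr\int\nu(da)F'(r\nu;a)$. For finitely supported $\nu$ this is the ordinary chain rule, because continuous right derivatives are derivatives. It extends to all $\nu\neq0$ by weak approximation. Hence $\partial_xU=\int\nu(da)F'(\nu;a)$, which is bounded and continuous.

With $v=\zeta/(1-\zeta)$ we have
\[
e^{x+\ell(\zeta)}\big((1-\zeta)\rho+\zeta\delta_a\big)=\nu+\nm\nu v\delta_a .
\]
So $\Delta_\zeta U$ is continuous, and $\int\Delta_\zeta U\,\Lambda(d\zeta)$ is the second line of \eqref{G}. For $\zeta\ge1/2$ we have $|\Delta_\zeta U|\le8\nm F_\infty$. For $\zeta<1/2$, Taylor's formula in the direction $\delta_a$ gives
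\[
\Delta_\zeta U=\frac{v-\ell(\zeta)}{\zeta^2}\,\partial_xU+\frac{v^2}{\zeta^2}\int\rho(da)\int_0^1(1-r)\nm\nu^2F''(\nu+r\nm\nu v\delta_a;a,a)\,dr .
\]
This is bounded, by the definition of $\D$. As $\zeta\downarrow0$ the two fractions tend to $1/2$ and $1$. Since $F''$ is uniformly continuous on compact sets, $\Delta_\zeta U$ converges locally uniformly to
\[
\Delta_0U=\tfrac12\partial_xU+\tfrac12\nm\nu\int\nu(da)F''(\nu;a,a).
\]
Because $b+\sigma^2/2=\kappa$, the sum $b\,\partial_xU+\sigma^2\Delta_0U$ is the first line of \eqref{G}.
\end{proof}

Taking $g=e_\theta$ in \eqref{product} gives the identity announced in the introduction:
\begin{equation}\label{Q}
\bL(f\otimes e_\theta)=(Q_\theta f)\otimes e_\theta,\qquad Q_\theta=\psi(\theta)\,\mathrm{id}+\int_{[0,1)}(1-\zeta)^{-i\theta}B_\zeta\,\oL(d\zeta).
\end{equation}
The operator $Q_\theta$ preserves each finite-dimensional space $V$ of (R), so $e^{tQ_\theta}$ is well defined on $\V$.

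\section{Construction and Feller property of the two processes}\label{s:construction}

\begin{proposition}\label{engine}
There is a conservative Feller process $Y_t=(k_t,\xi_t)$ on $K\times\R$ whose semigroup satisfies
\begin{equation}\label{P}
P_t(f\otimes e_\theta)=(e^{tQ_\theta}f)\otimes e_\theta,\qquad f\in\V,\ \theta\in\R .
\end{equation}
It has the following properties.
\begin{enumerate}
\item $Y$ is a MAP, and $\xi$ is a L\'evy process with generator $\mathcal L$. With $\xi_0=0$, the pair $(k_t,ze^{\xi_t})$ defines a Feller process on $K\times[0,\infty)$.
\item $U(Y_t)-\int_0^t\bL U(Y_s)ds$ is a martingale for every admissible $U$. In particular, $k$ solves the martingale problem for $\int B_\zeta\,\oL(d\zeta)$ on $\V$.
\item Let $Y'$ solve the martingale problem for $\bL$ on the functions $f\otimes g$, with $f\in\V$ and $g\in C_c^\infty(\R)$. We allow $Y'$ to take values in an extra set $N$, on which these functions and their images under $\bL$ are zero. Then, for Borel $A\subset K\times\R$,
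\[
\P(Y'_{s+t}\in A\mid\F_s)=1_{\{Y'_s\notin N\}}P_t(Y'_s,A).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: A linear equation.} Suppose that subprobability measures $\eta_t$ on $K\times\R$ satisfy
\begin{equation}\label{forward}
\eta_t(U)=\eta_0(U)+\int_0^t\eta_s(\bL U)\,ds
\end{equation}
for all $U=f\otimes e_\theta$. By \eqref{Q}, the linear forms $\lambda_t(f)=\eta_t(f\otimes e_\theta)$ on a finite-dimensional space $V$ solve $\lambda_t=\lambda_0+\int_0^t\lambda_sQ_\theta\,ds$. Hence
\begin{equation}\label{solved}
\eta_t(f\otimes e_\theta)=\eta_0\big((e^{tQ_\theta}f)\otimes e_\theta\big).
\end{equation}

\textbf{Step 2: Finitely many jumps.} For $n\ge3$ let $\Lambda_n=1_{(1/n,1)}\Lambda+\sigma^2\delta_{1/n}$. Define $\bL_n$ and $Q^n_\theta$ with $\Lambda_n$ in place of $\oL$, keeping the same $b$. For admissible $U$,
\begin{equation}\label{conv}
\bL_nU-\bL U=\sigma^2(\Delta_{1/n}U-\Delta_0U)-\int_{(0,1/n]}\Delta_\zeta U\,\Lambda(d\zeta)\longrightarrow0
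\end{equation}
boundedly and locally uniformly. Taking $U=f\otimes e_\theta$ shows that $Q_\theta^n\to Q_\theta$ on each $V$.

The measure $\zeta^{-2}\Lambda_n(d\zeta)$ is finite, so $\bL_n$ generates an elementary process. At rate $\zeta^{-2}\Lambda_n(d\zeta)$ it jumps from $(k,x)$ to $(k',x+\ell(\zeta))$, where $k'$ has law $R_\zeta(k,\cdot)$. Between jumps, $k$ is constant and $x$ moves at speed $b-\int\ell_0(\zeta)\zeta^{-2}\Lambda_n(d\zeta)$. Compensating the jumps shows that its semigroup satisfies
\begin{equation}\label{dynkin}
P^n_tU=U+\int_0^tP^n_s\bL_nU\,ds\qquad\text{for admissible }U .
\end{equation}
By Step 1, applied to $\bL_n$, we get $P_t^n(f\otimes e_\theta)=(e^{tQ^n_\theta}f)\otimes e_\theta$.

\textbf{Step 3: The semigroup.} The last expression converges to the right side of \eqref{P}. For $f=1$ that limit is $e^{t\psi(\theta)+i\theta x}$, which is continuous in $\theta$. By Lemma \ref{fourier}, $P^n_t(y,\cdot)$ converges weakly to a probability measure $P_t(y,\cdot)$ satisfying \eqref{P}.

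We read the remaining properties from \eqref{P} through the same lemma. The right side is continuous in $(t,y)$, so $(t,y)\mapsto P_t(y,\cdot)$ is weakly continuous. It is a semigroup in $t$, so $P_sP_t=P_{s+t}$ and $P_0=\mathrm{id}$. It depends on $x$ only through the factor $e^{i\theta x}$, so $P_t$ commutes with translations. Since $K$ is compact, continuity and translation invariance imply that $P_t$ preserves $C_0(K\times\R)$. Now (F1) gives a Feller process $Y$, which is a MAP.

Taking $f=1$ gives $\E[e^{i\theta(\xi_{s+t}-\xi_s)}\mid\F_s]=e^{t\psi(\theta)}$, which identifies $\xi$. For $F\in C_0(K\times[0,\infty))$, the function $\E_{k,0}[F(k_t,ze^{\xi_t})]$ is continuous in $(t,k,z)$. It vanishes as $z\to\infty$, uniformly in $k$, because the law of $\xi_t$ does not depend on $k$. These kernels form a semigroup by translation invariance. This proves (i).

\textbf{Step 4: The martingale problem.} By \eqref{conv} and the weak convergence of $P^n_s(y,\cdot)$, we have $P_s^n\bL_nU\to P_s\bL U$ boundedly and pointwise. So \eqref{dynkin} passes to the limit, and the Markov property gives (ii). For its last claim take $U=f\otimes1$.

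\textbf{Step 5: Uniqueness.} Fix $C\in\F_s$ and let $\eta_t(A)=\P(C\cap\{Y'_{s+t}\in A\})$ for $A\subset K\times\R$. Then \eqref{forward} holds for $U=f\otimes g$ with $g\in C_c^\infty(\R)$. Take $g(x)=\chi(x/j)e^{i\theta x}$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, and let $j\to\infty$. Then $g,g',g''$ converge boundedly and pointwise to $e_\theta,e_\theta',e_\theta''$. By \eqref{product} and dominated convergence, \eqref{forward} holds for $f\otimes e_\theta$. Now \eqref{solved}, \eqref{P} and Lemma \ref{fourier} give $\eta_t=\eta_0P_t$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{smh}]
Apply Proposition \ref{engine} with $K=\M_1$, put $\nu_t=e^{\xi_t}\rho_t$, and make $0$ a trap. Translation invariance is the SMH property. The map $(\rho,z)\mapsto z\rho$ identifies $C_0(\M)$ with the functions in $C_0(\M_1\times[0,\infty))$ that are constant on $\{z=0\}$. The Feller semigroup in part (i) preserves this subspace, so $\nu$ is Feller on $\M$.

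Parts (i) and (ii) identify the two coordinates. By part (ii) and Lemma \ref{taylor}(ii), $\nu$ solves the martingale problem for $(\bG,\D)$. In polar coordinates, $\D'$ is the set of test functions of part (iii). With $N=\{0\}$, that part shows that every solution for $(\bG,\D')$ is Markov with the same kernels as $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Apply Proposition \ref{engine} with $K=\Part_\infty$, and put $(\Pi_t,Z_t)=(k_t,ze^{\xi_t})$ with $\xi_0=0$. For $g(x)=h(e^x)$, formula \eqref{product} reads $\bL(u\otimes g)(\pi,x)=\widetilde\bG(u\otimes h)(\pi,e^x)$. So parts (i) and (ii) give everything except uniqueness. This follows from part (iii) with $N=\Part_\infty\times\{0\}$, once we know that the $H_\phi(\rho,\cdot)$ span all functions on $\Part_p$.

Let $\rho$ be uniform on distinct points $a_1,\dots,a_p$ of $\T$. Given $\hat\pi\in\Part_p$, choose a continuous $\phi$ that agrees on the finite set $\{a_1,\dots,a_p\}^p$ with the indicator of $(a_{\hat\pi(1)},\dots,a_{\hat\pi(p)})$. If $\pi\in\Part_p$ has $m$ blocks, then $H_\phi(\rho,\pi)$ equals $p^{-m}$ when $\pi$ refines $\hat\pi$, and $0$ otherwise. These functions form a triangular system with nonzero diagonal, hence a basis.
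\end{proof}

\section{Duality}\label{s:duality}

\begin{proof}[Proof of Theorem \ref{duality}]
Only the restriction of $\pi$ to $[p]$ matters, so we regard $\pi$ as an element of $\Part_p$. Let $Q_\theta$ and $\widetilde Q_\theta$ be the operators \eqref{Q} for $\M_1$ and $\Part_\infty$, the second viewed as a matrix indexed by $\Part_p$. By \eqref{BB},
\[
Q_\theta H_\phi(\cdot,\pi)=\sum_{\pi'\in\Part_p}\widetilde Q_\theta(\pi,\pi')H_\phi(\cdot,\pi').
\]
Iterating this identity and summing the exponential series gives
\[
e^{tQ_\theta}[H_\phi(\cdot,\pi)](\rho)=e^{t\widetilde Q_\theta}[H_\phi(\rho,\cdot)](\pi).
\]
Take $\rho=\nu/\nm\nu$ and multiply by $(z\nm\nu)^{i\theta}$. By \eqref{P}, the result is \eqref{eqdual} for $h(y)=y^{i\theta}$. Each side of \eqref{eqdual} is the integral of $x\mapsto h(e^x)$ against a finite complex measure on $\R$. These two measures have the same Fourier transform, so they coincide.
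\end{proof}

\end{document}
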